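\documentclass[aps,prl,twocolumn,letterpaper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Renormalizing the Haldane phase to the AKLT point\\ with nearly logarithmic overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ground states in the Haldane phase support measurement-based quantum gates, but the best general schemes consume of order $1/\epsilon$ spins for a gate with error $\epsilon$. We reduce this cost exponentially. Single-spin measurements convert the ground state of a gapped bilinear-biquadratic spin-1 chain into an Affleck-Kennedy-Lieb-Tasaki chain of $n\ge\log(1/\epsilon)$ spins, or enact $n$ rotations, with total error $\epsilon$. Each renormalized spin or rotation costs $O(\log(n/\epsilon)\log\log(n/\epsilon))$ physical spins. No matrix product form is assumed. At the Heisenberg point we derive the required gap from a recent theorem. The result survives weak symmetric perturbations, and it holds without the double logarithm for almost every matrix product state in the phase.
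\end{abstract}

\maketitle

A measurement-based quantum computation consumes an entangled resource state one spin at a time~\cite{RB}. If a material is to supply the resource, its usefulness should not rest on fine tuning, and accuracy should come at a moderate price. The standard test case is the Haldane phase of spin-1 chains. At the Affleck-Kennedy-Lieb-Tasaki (AKLT) point~\cite{AKLT}, measurements enact exact gates on an encoded qubit~\cite{BM}. Bartlett, Brennen, Miyake, and Renes~\cite{BBMR} proposed to reach the rest of the phase by \emph{buffering}: a spin drives a gate only after its neighbors have been measured with a prescribed outcome. They interpreted this as a renormalization toward the AKLT point, with heuristic and numerical support. Its success probability falls exponentially with the buffer length.

Later work made such gates rigorous. The identity gate is exact throughout the phase~\cite{Else}. Buffering converges for octahedrally symmetric matrix product states (MPS) with finite characteristic lengths, at a cost polynomial in the inverse error $1/\epsilon$~\cite{MM}. Splitting a rotation into many small ones costs $O(\epsilon^{-1}\log\epsilon^{-1})$ spins for all MPS in the phase outside a null set~\cite{Stephen}, and it extends to short-range entangled states with string order~\cite{RYA}. A rotation split into $m$ parts retains an error proportional to $1/m$~\cite{AYR,Weil}. To our knowledge, $1/\epsilon$ is the best general cost known.

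In this Letter we replace it by a nearly logarithmic one. We keep the buffers of Ref.~\cite{BBMR} but accept every outcome. We prove that a measured buffer almost certainly leaves the spin next to it as an AKLT spin with three known weights. A local filter, of the kind used in state reduction~\cite{Chen}, then equalizes the weights with constant probability. The proof treats the exact ground states of the model of Ref.~\cite{BBMR} and assumes only their gap.

{\it The Haldane phase and logic gates.---}%
Take spin-1 particles at sites $1,\dots,N$ and spin-$\frac12$ particles at sites $0$ and $N{+}1$. On the two ends, let $S^\alpha$ denote the Pauli matrix $\sigma^\alpha$, $\alpha\in\{x,y,z\}$. We consider
\begin{align}
H={}&\sum_{j=0}^{N}\sum_\alpha J_j^\alpha S_j^\alpha S_{j+1}^\alpha
-\sum_{j=1}^{N-1}\beta_j(\mathbf S_j\cdot\mathbf S_{j+1})^2\nonumber\\
&+\sum_{j=1}^N\sum_\alpha D_j^\alpha(S_j^\alpha)^2 .\label{H}
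\end{align}
All couplings have modulus at most $J_+$, and $J_j^\alpha\ge J_-$ and $J_j^\alpha+\beta_j\ge J_-$ for some $J_->0$. The doubly terminated chain of Ref.~\cite{BBMR} is the isotropic, uniform case with $\beta>-1$. Its Haldane phase is the gapped regime, expected to be $|\beta|<1$. Constants and the symbols $O,\Omega$ depend only on $J_\pm$ and the gap bound $\Delta$, unless stated otherwise.

\begin{theorem}\label{main}
Let $H$ have a unique ground state with gap at least $\Delta$. There is a constant $\kappa$ such that, for $n\ge1$, $0<\epsilon<\frac1{20}$ and
\begin{equation}
N\ge\kappa\Big(n+\log\frac1\epsilon\Big)\log\frac n\epsilon\,\log\log\frac n\epsilon ,\label{cost}
\end{equation}
either task below can be done with average fidelity at least $1-\epsilon$, up to known $\pi$ rotations of single spins.

(i) Generalized single-spin measurements reduce the ground state to the AKLT state of $n$ spin-1 particles and the two end spins.

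(ii) Projective single-spin measurements enact any given product $U$ of $n$ rotations about the coordinate axes, leaving the end spins in $(1\otimes U)\ket{\rm singlet}$.
\end{theorem}

For comparison, splitting uses of order $n/\epsilon$ spins for each of the $n$ rotations. After (i), protocols for AKLT chains apply to the remaining spins, including the two-chain gate of Ref.~\cite{BM}.

We work in the \emph{wire basis} $\ket x,\ket y,\ket z$, where $S^\alpha\ket{\alpha'}=i\sum_{\alpha''}\varepsilon_{\alpha\alpha'\alpha''}\ket{\alpha''}$. For $s\in\{x,y,z\}^N$ define the isometry
\[
W\ket s=\ket s\otimes\sigma_{N+1}^{s_N}\cdots\sigma_{N+1}^{s_1}\ket{\rm singlet}_{0,N+1}.
\]
It sends the uniform vector to the AKLT state, and it commutes with operators diagonal in $s$. Let $X^\alpha$ annihilate $\ket\alpha$ and exchange the other two basis states. Multiplying out the Pauli matrices gives $HW=WH'$, where $H'$ arises from $H$ by the substitutions
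\begin{gather*}
S_j^\alpha S_{j+1}^\alpha\to-X_j^\alpha X_{j+1}^\alpha\qquad(X_0^\alpha=X_{N+1}^\alpha=1),\\
(\mathbf S_j\cdot\mathbf S_{j+1})^2\to1+\textstyle\sum_{\alpha,\alpha'}\ket{\alpha\alpha}\bra{\alpha'\alpha'} .
\end{gather*}
This is a form of the Kennedy-Tasaki transformation~\cite{KT}, which is known to remove the signs of such chains~\cite{Kennedy}. Indeed, $H'$ has no positive off-diagonal entry. The \emph{moves} $\alpha\alpha'\leftrightarrow\alpha'\alpha$ and $\alpha\alpha\leftrightarrow\alpha'\alpha'$ on adjacent sites, with $\alpha\ne\alpha'$, have entries at most $-J_-$.

The ranges of $\sigma^\alpha_{N+1}W$ make up the rest of the Hilbert space. They carry $H'$ with two end couplings reversed, which cannot lower the ground energy, as one sees by replacing a wavefunction by its modulus. So the ground state of $H$ is $\Psi=Wf$, where $f$ is the gapped ground state of $H'$. By the Perron-Frobenius theorem, $f(s)>0$.

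We use two standard facts about unique gapped ground states of finite-range chains, and we apply them to both $f$ and $\Psi$. First, $\tr\rho^{1/3}=O(1)$ for the reduced state on either side of any cut~\cite{Huang}. Hence the weight outside its $D$ largest eigenvalues is $O(D^{-2})$, and the mutual information across a cut is at most a constant $I_0$. Second, operators of unit norm on the regions $A$ and $C$ to the left and right of an interval of length $\ell$ have connected correlation $O(e^{-\Omega(\ell)})$, whatever their supports~\cite{cluster}. Truncating $C$ to $D$ eigenvectors bounds $\|\rho_{AC}-\rho_A\otimes\rho_C\|_1$ by $O(D^{-1}+D^2e^{-\Omega(\ell)})$. Optimizing $D$ gives
\begin{equation}
\|\rho_{AC}-\rho_A\otimes\rho_C\|_1\le\delta_\ell:=\kappa_0e^{-\ell/\xi}\label{dec}
\end{equation}
with constants $\kappa_0,\xi$.

{\it Short-ranged variations and buffering.---}%
At the AKLT point $f$ is a product vector. Elsewhere its correlations spoil the gates, and we want buffering to remove them. For an interval $B$ with $A$ on its left and $C$ on its right, arrange $f$ in matrix blocks $M_b(a,c)=f(a,b,c)$. With $\|\cdot\|_p$ the Schatten norms, put
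\[
\mu(B)=1-\sum_b\|M_b\|_\infty^2 .
\]
This is the squared distance from $f$ to the vectors that factorize between $A$ and $C$ for every outcome $b$. It cannot increase when $B$ is enlarged.

Decay of correlations does not make $\mu$ small, since measurements can swap entanglement. Hastings showed that, for non-negative wavefunctions with zero correlation length, the entanglement so induced decays faster than any power~\cite{Hastings}; see also Refs.~\cite{Lin,Li}. We need a stronger bound, valid for gapped ground states. It starts from a gluing construction of a familiar type~\cite{BH}.

\begin{lemma}\label{glue}
Let $B_1,G_1,B_2,\dots,G_{k-1},B_k$ be consecutive intervals with $|G_i|=\ell$. For each $i$ there are matrices $T_{g_i}$, indexed by the configurations of $G_i$, with
\begin{equation}
\sum_{g_i}|\tr(T_{g_i}Y)|^2\le\|Y\|_2^2\quad\text{for all }Y,\label{T}
\end{equation}
such that the vector $f'$ with blocks $M_{b_1}T_{g_1}M_{b_2}\cdots T_{g_{k-1}}M_{b_k}$ obeys $\|f'\|\le1$ and $\|f-f'\|\le(k-1)\sqrt{\delta_\ell}$.
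\end{lemma}

\begin{proof}
Let $k=2$, and let $A',C'$ be the regions on the two sides of $G_1$. Take $A'$ from the first factor of $f\otimes f$ and $C'$ from the second. This vector purifies $\rho_{A'}\otimes\rho_{C'}$. By Eq.~\eqref{dec}, Uhlmann's theorem and the Fuchs-van de Graaf inequality, some contraction $V$ from the remaining factors to $G_1$ satisfies $\bra fV\ket{f\otimes f}\ge1-\delta_\ell/2$. Thus $\|f-V(f\otimes f)\|^2\le\delta_\ell$. The entries of $V$ form the $T_{g_1}$, and Eq.~\eqref{T} says that $\|V\|\le1$. For larger $k$, approximate the second copy of $f$ in the same way, and repeat. Each step adds at most $\sqrt{\delta_\ell}$, since the earlier maps are contractions.
\end{proof}

Positivity now shows that a long buffer works to any fixed accuracy. The idea is that $f$ has constant overlap with a Markov chain, whereas many ineffective buffers would make that overlap exponentially small.

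\begin{lemma}\label{start}
For each $\eta>0$ there is a length $R$, independent of $N$, such that $\mu(B)\le\eta$ whenever $|B|\ge R$.
\end{lemma}

\begin{proof}
For the distribution $P=f^2$, define the conditional mutual information
\[
\iota_j(L)=I(s_j:s_{<j-L}\mid s_{j-L},\dots,s_{j-1}).
\]
It is nonincreasing in $L$. For each cut $m$, the chain rule gives $\sum_{j>m}\iota_j(j-1-m)\le I_0$.

Fix $k$, and choose $L_0$ with $k\sqrt{\delta_{L_0}}\le\frac12e^{-9I_0/2}$. Put $L_t=2^tL_0$ and $R=2kL_k$. It suffices to treat $|B|=R$. Summing over fewer than $2R$ cuts gives
\[
\sum_{t=1}^k\frac{L_t}2\sum_{j\in B}\iota_j(L_t)\le\sum_{j\in B}\sum_{L<R}\iota_j(L)\le2RI_0 .
\]
So some $L=L_t$ has $\sum_{j\in B}\iota_j(L)\le4RI_0/(kL)$. Cut $B$ into pieces of length $2kL$. One piece $\Lambda$ has $\sum_{j\in\Lambda}\iota_j(L)\le8I_0$. Define
\[
\tilde P(s)=P(s_{<\Lambda})\,P(s_{>\Lambda})\prod_{j\in\Lambda}P(s_j\mid s_{j-L},\dots,s_{j-1}).
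\]
The relative entropy of $P$ with respect to $\tilde P$ is at most $9I_0$. Since $f=\sqrt P$, Jensen's inequality gives $\langle\sqrt{\tilde P}|f\rangle\ge e^{-9I_0/2}$.

Divide $\Lambda$ into intervals $B_1,G_1,\dots,B_k,G_k$ of length $L$. Given $b=(b_1,\dots,b_k)$, the distribution $\tilde P$ factorizes over the $k+1$ regions that the $B_i$ separate. Thus $\sqrt{\tilde P}$ equals $\sqrt{\tilde P(b)}$ times a product of unit vectors $e_0,\dots,e_k$, which depend on $b$. By Eq.~\eqref{T}, each $\sum_{g_i}e_i(g_i)T_{g_i}$ has norm at most $1$. For the vector $f'$ of Lemma~\ref{glue}, the Cauchy-Schwarz inequality gives
\begin{align*}
|\langle\sqrt{\tilde P}|f'\rangle|&\le\sum_b\sqrt{\tilde P(b)}\prod_i\|M_{b_i}\|_\infty\\
&\le\prod_i[1-\mu(B_i)]^{1/2}.
\end{align*}
Therefore $\prod_i[1-\mu(B_i)]\ge\frac14e^{-9I_0}$, and for some $i$ we have $\mu(B)\le\mu(B_i)\le(9I_0+\ln4)/k$. Take $k$ large.
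\end{proof}

The next step amplifies a fixed accuracy. It does not use positivity.

\begin{lemma}\label{amp}
There is a constant $\mu_*>0$ with the following property. If $\mu(B)\le\mu_*$ for all intervals of some length $L_0$, then for $0<\eta<\frac1{20}$ we have $\mu(B)\le\eta$ whenever
\[
|B|\ge\kappa_1\log(1/\eta)\log\log(1/\eta),
\]
where $\kappa_1$ depends also on $L_0$.
\end{lemma}

\begin{proof}
For a vector $h$ with blocks $Y_b$, define the norm $\tn h=(\sum_b\|Y_b\|_1^2)^{1/2}$. Let $\cN(B)=\tn f^2-1$. This is twice the average negativity after measuring $B$, and $\mu\le\cN$.

Let $P_D$ project onto the $D$ leading eigenvectors of $\rho_A$. Suppose that $\|h\|\le\gamma\le1$ and $\|(1-P_D)h\|=O(1/D)$ for all $D$. Split $h$ with the projectors $P_D$, $P_{2D}-P_D$, $P_{4D}-P_{2D},\dots$, and use $\|Y\|_1\le(\operatorname{rank}Y)^{1/2}\|Y\|_2$. This gives $\tn h\le\sqrt D\gamma+O(D^{-1/2})$. With $D=\lceil1/\gamma\rceil$,
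\begin{equation}
\tn h=O(\sqrt\gamma).\label{interp}
\end{equation}
Subtracting from $M_b$ its best rank-one approximation multiplies it by a projector on the right, which preserves the tail bound. So Eq.~\eqref{interp} gives $\cN(B)=O(\mu(B)^{1/4})$. Choose $\mu_*$ to make this at most $\frac14$.

Now let $B=B_1GB_2$ with $|G|=\ell$, and take $f'$ from Lemma~\ref{glue}. Since $V$ does not act on $A$, the tail bound holds for $f'$ too, and $\tn{f-f'}=O(\delta_\ell^{1/4})$.

Fix $b_1,b_2$, and let $p_i$ and $q_j$ be the singular values of $M_{b_1}$ and $M_{b_2}$. In the singular bases, $Y_g=M_{b_1}T_gM_{b_2}$ has entries $p_iT_{g,ij}q_j$, and $\sum_g|T_{g,ij}|^2\le1$ by Eq.~\eqref{T}. For any matrix, $\|Y\|_1^2-\|Y\|_2^2=2\|{\wedge^2}Y\|_1$ is at most twice the sum of the moduli of the $2\times2$ minors. The Cauchy-Schwarz inequality in $g$ gives
\[
\sum_g\big(\|Y_g\|_1^2-\|Y_g\|_2^2\big)\le4\sum_{i<i'}p_ip_{i'}\sum_{j<j'}q_jq_{j'} .
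\]
Summing over $b_1,b_2$ yields $\tn{f'}^2\le1+\cN(B_1)\cN(B_2)$. As long as both factors are at most $1$,
\begin{equation}
\cN(B_1GB_2)\le\cN(B_1)\,\cN(B_2)+O(\delta_\ell^{1/4}).\label{rec}
\end{equation}

Put $a_t=2^{-1-2^t}$, so that $a_0=\frac14$ and $a_t^2=a_{t+1}/2$. For a large even constant $\kappa_2$, the choice $\ell=\kappa_22^t$ makes the last term of Eq.~\eqref{rec} at most $a_{t+1}/2$. By induction, $\cN\le a_t$ on all intervals of length $2^t(L_0+\kappa_2t/2)$. Take $t=\lceil\log_2\log_2(1/\eta)\rceil$ and use the monotonicity of $\mu$.
\end{proof}

{\it Computational renormalization.---}%
A buffered spin is useful only if its three weights are comparable. For a vector $h$ and a site $j$, define the \emph{yield}
\[
p_j(h)=3\sum_o\min_\alpha|h(\alpha,o)|^2,
\]
where $o$ runs over the configurations of the other sites. Note that $|\sqrt{p_j(h)}-\sqrt{p_j(h')}|\le\sqrt3\,\|h-h'\|$. The projective symmetry of the end spins keeps the yield away from zero.

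\begin{lemma}\label{yield}
For $N$ above a constant, $p_j(f)=\Omega(1)$ at every site $j$.
\end{lemma}

\begin{proof}
Fix a constant $R$ with $\delta_R\le\frac1{36}$, and a window $\Lambda\ni j$ of $R$ sites. Write $u$ for a configuration of $\Lambda$ and $o$ for one of its complement. For a set $\cS$ of the latter, put $w_u(\cS)=\sum_{o\in\cS}f(u,o)^2$ and $P(\cS)=\sum_uw_u(\cS)$. The \emph{charge} of $u$ is the product of its Pauli matrices modulo phases, an element of $\mathbb Z_2^2$.

We first compare configurations of equal charge. Let $\pi$ be the involution of configurations that performs one given move on one given bond. With $r(s)=f(\pi s)/f(s)$ and $E_0$ the ground energy,
\begin{multline*}
\bra{\pi f}H'-E_0\ket{\pi f}\\
=\tfrac12\sum_{s\ne s'}|H'_{ss'}|f(s)f(s')[r(s)-r(s')]^2 .
\end{multline*}
The left side is $O(1)$, because $\pi$ is a local unitary. Keeping only the terms $s'=\pi s$ gives $\sum_sf(s)^3/f(\pi s)=O(1)$. By H\"older's inequality, $w_u(\cS)=O(w_v(\cS)^{1/3})$ whenever $u$ and $v$ differ by a move.

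The charge and the length $R$ fix the parities of the numbers of $x$'s, $y$'s and $z$'s. So moves within $\Lambda$ connect any two configurations of equal charge, in at most $3^R$ steps. For such $u,v$, and $\vartheta=3^{-3^R}$,
\begin{equation}
w_u(\cS)=O\big(w_v(\cS)^{\vartheta}\big).\label{ac}
\end{equation}

Next we compare different charges. Let $A$ and $C$ be the two sides of $\Lambda$, including the end spins. For a region $Z$, let $U_Z^\alpha$ apply $e^{i\pi S^\alpha}$ to its spin-1 sites and $\sigma^\alpha$ to its end spin, if any. By symmetry, $U_\Lambda^\alpha\Psi=\pm U_A^\alpha U_C^\alpha\Psi$. For the marginals of $\Psi$ and any function $\zeta(o)=\pm1$,
\[
\tr[(\rho_A\otimes\rho_C)\,\zeta\,U_A^\alpha U_C^\alpha]=0 .
\]
Indeed, conjugation by $U_A^{\alpha'}$ with $\alpha'\ne\alpha$ fixes $\rho_A$ and $\zeta$ but reverses the sign of $U_A^\alpha$. Choosing the signs $\zeta$ and using Eq.~\eqref{dec}, we get
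\[
\sum_o\Big|\sum_u\chi_\alpha(u)f(u,o)^2\Big|\le\delta_R ,
\]
where $\chi_\alpha(u)$ is the eigenvalue of $U_\Lambda^\alpha$. The $\chi_\alpha$ are the three nontrivial characters of the charge. By Fourier inversion, $P(\cS)$ is at most $3\delta_R$ plus four times the sum of $w_u(\cS)$ over any one charge class. With Eq.~\eqref{ac}, every $v$ satisfies
\[
P(\cS)\le\tfrac1{12}+O\big(w_v(\cS)^\vartheta\big).
\]

Finally, let $v^x,v^y,v^z$ differ only at site $j$, and let $\cS_\alpha=\{o:f(v^\alpha,o)^2<\gamma P(o)\}$. Then $w_{v^\alpha}(\cS_\alpha)\le\gamma$, so $P(\cS_\alpha)\le\frac16$ for a small constant $\gamma$. The $o$ outside all three sets have probability at least $\frac12$. Hence $p_j(f)\ge3\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lay out $K$ cells of $3L+1$ sites. Each consists of a buffer, a \emph{kept} spin, a second buffer and a spacer, the three intervals having length $L$. Measure all spin-1 sites except the kept ones in the wire basis. Let $\mu$ be the largest $\mu(B)$ among the buffers, and $p=\Omega(1)$ the smallest yield among the kept spins.

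Consider one cell, with kept spin $j$ and buffer outcomes $b=(b_-,b_+)$. Let $\phi$ be a leading unit eigenvector of the reduced state of spin $j$ in $\langle b|f\rangle$. Define the projector
\[
\Pi=\sum_b\ket b\bra b\otimes\ket\phi\bra\phi ,
\]
in which $\phi$ depends on $b$. We claim that $\|(1-\Pi)f\|^2\le2\mu$. The vector $\langle b|f\rangle$ lives on the left region, the spin $j$ and the right region. Project each outer region onto its leading Schmidt vector. The result is a product of three vectors, so its squared norm is at most that of $\langle b,\phi|f\rangle$. Summed over $b$, each of the two projections removes weight at most $\mu$. This proves the claim.

The projectors of different cells commute. So $\hat f\propto\prod\Pi f$ lies within trace distance $\sqrt{2K\mu}$ of $f$. In $\hat f$, the wire measurements leave the kept spins exactly in the product of their vectors $\phi$.

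For (i), put $m=\min_\alpha|\phi_\alpha|$ and apply the filter
\[
F=\sum_\alpha\frac m{\phi_\alpha}\ket\alpha\bra\alpha ,
\]
with $F=0$ if $m=0$. Complete it to a measurement with three operators proportional to $\ket\alpha\bra\alpha$, which amount to a wire measurement. On $\phi$ the filter succeeds with probability $3m^2$ and produces the uniform vector. Keep $n$ successes and measure any others in the wire basis.

On $W\hat f$ this leaves an AKLT state with known Pauli matrices inserted between its sites. Commuting them to the end changes only signs, and these are $\pi$ rotations of the kept spins. So the output is exact if there are at least $n$ successes.

To count successes, let $E=\sum_b\ket b\bra b\otimes F^\dagger F$. Every vector $h$ satisfies
\begin{equation}
p_j(\Pi h)=\|E^{1/2}\Pi h\|^2 .\label{pE}
\end{equation}
Hence $\|E^{1/2}f\|\ge\sqrt p-(1+\sqrt3)\sqrt{2\mu}$. For small $\mu$, each cell therefore succeeds on $f$ with probability at least $p/2$. The spacers separate the supports of the operators $E$, so by Eq.~\eqref{dec} the successes are independent up to total variation $K\delta_L$.

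Take $K=O(n+\log(1/\epsilon))$ so large that $K$ independent trials with success probability $p/6$ give fewer than $n$ successes with probability at most $\epsilon/4$. Passing from $f$ to $\hat f$ and back, the average infidelity is at most
\[
\epsilon/4+K\delta_L+2\sqrt{2K\mu}.
\]
By Lemmas~\ref{start} and~\ref{amp}, this is below $\epsilon$ for some $L=O(\log(n/\epsilon)\log\log(n/\epsilon))$, which gives Eq.~\eqref{cost}.

For (ii), take the kept spins from left to right, and suppose that $e^{i\theta\sigma^z}$ is to be applied next. The other axes are analogous. Earlier byproducts only change the sign of $\theta$ in a known way. If $m=0$, use the wire basis. Otherwise measure in the orthogonal basis
\[
\frac{\cos\theta}{\phi_x}\bra x+\frac{\sin\theta}{\phi_y}\bra y,\quad
\frac{\cos\theta}{\bar\phi_x}\bra y-\frac{\sin\theta}{\bar\phi_y}\bra x,\quad\bra z .
\]
On $W\hat f$, the three outcomes apply operators proportional to
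\[
\sigma^xe^{i\theta\sigma^z},\quad|\phi_y|^2\cos\theta\,\sigma^y-|\phi_x|^2\sin\theta\,\sigma^x,\quad\sigma^z .
\]
The first is the desired gate. The second is proportional to $\sigma^x$ times a known rotation about $z$, so we update $\theta$ and try again. The third is a byproduct.

All three are proportional to unitaries. Whatever happened at earlier kept spins, the first outcome therefore has probability $(\cos^2\theta/|\phi_x|^2+\sin^2\theta/|\phi_y|^2)^{-1}\ge m^2$. This is one third of the success probability of the filter, so the same $K$ and the same error bound apply. After $n$ successes, measure the remaining spins in the wire basis.
\end{proof}

The classical side of the protocol is efficient. Let $\mu$ stand for the upper bound used above. The vectors $\phi$ may be computed from any approximation of $f$ with error at most $\sqrt\mu$, since $\|(1-\Pi)f\|$ then remains $O(\sqrt\mu)$. For fixed gap, such an approximation can be found as an MPS in time polynomial in $N$ and $1/\epsilon$~\cite{LVV}.

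{\it The Heisenberg point and other ground states.---}%
The proof of the protocol used only Eq.~\eqref{dec}, the decay of $\mu$, and the yield of the kept spins. We now establish these in three further settings.

\begin{theorem}\label{ext}
The conclusions of Theorem~\ref{main} hold for the following states.

(a) The ground state of the Heisenberg chain, $J_j^\alpha=1$ in the bulk and $\beta_j=D_j^\alpha=0$, with odd $N$ and end couplings $(J^x,J^y,J^z)=(\tau,\tau,\frac35)$, for a suitable fixed $\tau>0$. No gap is assumed.

(b) The ground state of $H+\lambda\Phi$, where $H$ is as in Theorem~\ref{main} and $\Phi$ has one term per site, of norm at most $1$ and fixed range, invariant under $\pi$ rotations about the coordinate axes. Here $\lambda\ge0$ is below a constant that depends also on the range, and the ground state must stay unique, with gap at least $\Delta/2$, as the perturbation is turned on.

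(c) The state $Wf$ with $f(s)\propto\bra{v_R}\Gamma^{s_N}\cdots\Gamma^{s_1}\ket{v_L}$, for nonzero $v_L,v_R$ and all triples of square matrices $\Gamma^\alpha$ outside a set of measure zero. Here $\kappa$ depends on these data, and the factor $\log\log(n/\epsilon)$ is absent.
\end{theorem}

Every injective MPS in the phase has tensors $\sigma^\alpha\otimes\Gamma^\alpha$~\cite{Else}, so (c) concerns the setting of Ref.~\cite{Stephen}.

\begin{proof}[Proof of (a)]
We show that $H$ is gapped. Let
\[
H_\pm=\sum_{j=1}^{N-1}\mathbf S_j\cdot\mathbf S_{j+1}-\tfrac35(\pm S_1^z+S_N^z).
\]
For odd $N$, the ground state of $H_+$ is unique and has $S^z_{\rm tot}=1$~\cite{Tasaki}. A recent preprint proves that its gap exceeds $\Delta_0=(\log10)/392$ for odd $N\ge1921$~\cite{OpenAI}. Let $E_+$ be its energy.

We reach $H_-$ by a Lieb-Schultz-Mattis twist~\cite{LSM}. Turn the left field of $H_+$ by an angle $\theta$ about $x$. Undo this by rotating each site $j\le R$ through $\theta[1-(j-1)/R]$, where $R<N$. The result is $H_++\theta\mathcal J+O(\theta^2/R)$, with $\mathcal J$ independent of $\theta$. For $\theta=\pm2\pi$ it is unitarily equivalent to $H_+$, so $\pm2\pi\mathcal J\le H_+-E_++O(1/R)$. Taking $\theta=\pi$ gives a unitary $U$ on the first $R$ sites with
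\[
\tfrac12(H_+-E_+)\le U^\dagger H_-U-E_+\le\tfrac32(H_+-E_+),
\]
up to errors $O(1/R)$ in each inequality.

With $R=N-1$, we see that for large $N$ the ground state of $H_-$ is unique, with energy $E_++O(1/N)$ and gap at least $\Delta_0/2-O(1/N)$. Reflection combined with a $\pi$ rotation about $x$ shows that it has $S^z_{\rm tot}=0$. With $R$ a large constant, we see that $U$ has a matrix element of modulus at least $\frac12$ between the two ground states.

At $\tau=0$, the end spins have conserved $z$ components, and $H$ consists of two copies each of $H_+$ and $H_-$. It thus has four low-lying states. Also, $H'$ then conserves the parity of the total number of $x$'s and $y$'s, which is $e^{i\pi S^z_{\rm tot}}$. Let $f_0$ and $f_1$ be its non-negative ground states of even and odd parity. Under $W$, these parities give antiparallel and parallel end spins. Hence the four states are spanned by $Wf_i$ and $\sigma^z_{N+1}Wf_i$, and $f_0,f_1$ are the moduli of the ground-state wavefunctions of $H_-,H_+$.

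Put $Y=X^x+X^y$. The transverse end couplings act as $-\tau(Y_1+Y_N)$ on the range of $W$, and as $-\tau(Y_1-Y_N)$ on that of $\sigma^z_{N+1}W$. Their first-order levels are $\pm2\tau\nu,0,0$, where $\nu=\bra{f_0}Y_1\ket{f_1}=\bra{f_0}Y_N\ket{f_1}$ by reflection. For small $\tau$, the gap of $H$ is therefore at least $2\tau\nu-O(\tau^2)-O(1/N)$.

It remains to show that $\nu=\Omega(1)$. The matrix element of $U$ provides configurations $u_0,u_1$ of the first $R$ sites, necessarily of opposite parity, with
\[
\sum_of_0(u_0,o)f_1(u_1,o)\ge9^{-R}/2 .
\]
The end field supplies the extra move $x\leftrightarrow y$ at site $1$. So the derivation of Eq.~\eqref{ac} applies to $f_0$ and $f_1$, for any two window configurations of equal parity.

Let $v_0$ have the parity of $u_0$. By Eq.~\eqref{ac} and the Cauchy-Schwarz inequality, the $o$ with $f_0(v_0,o)^2<\gamma f_0(u_0,o)^2$ contribute $O(\gamma^{\vartheta/2})$ to the sum. Taking $\gamma$ a small constant shows that the sum stays $\Omega(1)$ when $u_0$ is replaced by $v_0$. Replace $u_1$ by $v_1$ in the same way. Choose $v_0,v_1$ to differ only by $z\leftrightarrow x$ at site $1$. The resulting sum is a lower bound on $\nu$.
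\end{proof}

\begin{proof}[Proof of (b)]
A symmetric term changes the product of the Pauli matrices on its support only by a phase. So $W^\dagger\Phi W$ has the same range as $\Phi$. By continuity the ground state is $Wf_\lambda$, where $f_\lambda$ is a gapped ground state and obeys Eq.~\eqref{dec}.

Along a gapped path, the ground state evolves under a generator whose terms are supported on intervals, with total norm $O(1)$ at each site~\cite{BMNS}. Drop the terms that meet an interval $B$. This shows that $f_\lambda$ is within $O(\lambda|B|)$ of $(U_A\otimes U_C)f$, for unitaries on the two sides of $B$. Such unitaries preserve $\mu(B)$. So for small $\lambda$, the hypothesis of Lemma~\ref{amp} holds for $f_\lambda$ at a fixed length.

For the yield, build $\Pi$ and $E$ from $f$, with buffers of a fixed length $L_1$. Both operators act in one window. By Eq.~\eqref{pE}, $\sqrt{p_j(h)}$ differs from $\|E^{1/2}\Pi h\|$ by at most $\sqrt3\|(1-\Pi)h\|$. Hence $\sqrt{p_j(f_\lambda)}\ge\sqrt{p_j(f)}-O(\sqrt\mu)-O(\lambda L_1)$, where $\mu$ refers to $f$ and these buffers. Choose $L_1$ large, and then $\lambda$ small.
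\end{proof}

\begin{proof}[Proof of (c)]
Outside a null set, three conditions hold. The MPS is injective. The matrix $\Gamma^z$ has a simple, nonzero eigenvalue $\omega$ of strictly largest modulus, with spectral projector $Q$. And $\tr(Q\Gamma^\alpha)\ne0$ for every $\alpha$.

Choose the gauge $\sum_\alpha\Gamma^{\alpha\dagger}\Gamma^\alpha=1$. The transfer operator converges exponentially to its faithful fixed point~\cite{FNW}, which gives Eq.~\eqref{dec}. It also shows that $M_b$ is the matrix product $\Gamma^b$ composed with two boundary maps. These maps are bounded, and they are bounded below when $B$ is more than a constant distance from the ends.

Benoist {\it et al.}~\cite{BFPP} proved that $\sum_b\|{\wedge^2}\Gamma^b\|_\infty$ decays exponentially in $|B|$, unless every product $\Gamma^b$ is proportional to an isometry on one common subspace of dimension at least $2$ (see also Refs.~\cite{MK,Aragones}). No such subspace exists here. By injectivity, some $Q\Gamma^b$ would be nonzero on it, and $\omega^{-k}(\Gamma^z)^k\Gamma^b$ would converge there to a map of rank one. Since $M_b$ has bounded rank, $\mu(B)=O(\sum_b\|{\wedge^2}\Gamma^b\|_\infty)$ decays exponentially.

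Lastly, $\omega^{-2k}(\Gamma^z)^k\Gamma^\alpha(\Gamma^z)^k\to\tr(Q\Gamma^\alpha)\,Q$. For a large fixed $k$, the three configurations $z^k\alpha z^k$ around site $j$ therefore contribute $\Omega(1)$ to $p_j(f)$, if $j$ is away from the ends.
\end{proof}

{\it Conclusion.---}%
We have proved that single-spin measurements carry the gapped bilinear-biquadratic chain to the AKLT point, as Ref.~\cite{BBMR} anticipated, at a cost per spin that is nearly logarithmic in the inverse error. The gain over earlier schemes comes from using the measurement record. Buffering discards all but one outcome, and splitting averages over the outcomes. Here each outcome selects its own correction.

The result has limits. Unlike the original buffering scheme, the protocol needs to know the Hamiltonian or the state. Our constants are far too large for practical estimates, and we prove no matching lower bound. The gap remains a hypothesis for general $\beta$, and Theorem~\ref{ext}(a) rests on the preprint~\cite{OpenAI}. Nor do we cover every state of the phase. If the $\Gamma^\alpha$ of an injective MPS are proportional to unitaries of dimension at least $2$, then $\mu$ does not tend to zero. Whether such states also admit gates at polylogarithmic cost is open.

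\end{document}
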